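\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\fl{{\mathfrak l}}
\def\n{{\mathfrak n}}
\def\m{{\mathfrak m}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\End{\operatorname{End}}
\def\hY{\widehat{Y}}

\begin{document}
\title{Parabolic presentations of Yangians of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a presentation of the Yangian $Y(\g)$ for every simple Lie algebra $\g$ and every proper standard Levi subalgebra. The relations have the same form in all types. They are written in terms of $R$-matrices which are explicit functions of the Casimir tensor of the Levi subalgebra. This extends the parabolic presentations of Brundan and Kleshchev in type $A$, and of Chang, Jing, Liu and Ma in types $B$ and $C$, to type $D$ and the exceptional types. We also obtain PBW bases, and presentations of the Levi, parabolic, nilpotent and shifted subalgebras.
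\end{abstract}
\maketitle

\section{Introduction}

Let $Y=Y(\g)$ be the Yangian of a finite dimensional complex simple Lie algebra $\g$. In \cite{BK1}, Brundan and Kleshchev attached a presentation of $Y(\mathfrak{gl}_n)$ to each standard Levi subalgebra of $\mathfrak{gl}_n$. Their method, block Gauss factorization, has since been applied to super Yangians of type $A$ \cite{P}, to twisted Yangians of types AI and AII \cite{LPTTW}, and to the extended Yangians of types $B$ and $C$ \cite{CJLM}. Type $D$ is left open in \cite{CJLM}. There and in the exceptional types we know only of the two extreme cases, the Drinfeld and RTT presentations; see \cite{JLM,LPR,W}. In this article we treat all $\g$ and all proper standard Levi subalgebras at once. We begin with the statement.

Let $\{\alpha_i\}_{i\in I}$ be the simple roots and $c_{i,j}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. Fix a non-empty subset $K\subseteq I$. Grade $\g=\bigoplus_{\mu\in\Z^K}\g(\mu)$ so that $\alpha_a$ has degree the unit vector $\eps_a$ for $a\in K$, and $\alpha_j$ has degree $\eps_j:=0$ for $j\notin K$. Then $\g=\n^-\oplus\fl\oplus\n^+$, where $\fl=\g(0)$ is a standard Levi subalgebra. For $a\in K$, the $\fl$-module $V_a:=\g(\eps_a)$ has a basis of root vectors $\{e_\beta\}_{\beta\in\Phi_a}$, normalized as at the end of this introduction.

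The Casimir tensor $\Omega\in\fl\otimes\fl$ acts semisimply on $V_a\otimes V_b$. Let $Z_{a,b}$ and $M_{a,b}$ be its kernel and image on $V_a\otimes V_b$ if $a\ne b$, and on $\Lambda^2V_a$ if $a=b$. Define commuting polynomials with values in $\End(V_a\otimes V_b)$, and their ratio, by
\begin{equation}\label{P}
P^\pm_{a,b}(u):=\begin{cases}
1&\text{on }Z_{a,b},\\
u\pm\frac12\Omega&\text{on $M_{a,b}$ if $a\neq b$, and on $S^2V_a$ if $a=b$},\\
u^2\pm\frac12\Omega u+\kappa_a&\text{on $M_{a,a}$ if $a=b$},
\end{cases}
\qquad R_{a,b}(u):=\frac{P^+_{a,b}(u)}{P^-_{a,b}(u)}.
\end{equation}
The scalar $\kappa_a$ is computed from two eigenvalues of $\Omega$ in (\ref{kappa}) below.

Our generators are the coefficients of a square matrix, a row vector and a column vector for each $a\in K$, with indices $\beta,\gamma\in\Phi_a$:
\begin{gather*}
H_a(u)=\Big(\delta_{\beta,\gamma}+\sum_{r\ge0}H^{(r)}_{\beta,\gamma}u^{-r-1}\Big)_{\beta,\gamma},\\
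E_a(u)=\Big(\sum_{r\ge0}E^{(r)}_\gamma u^{-r-1}\Big)_\gamma,\qquad
F_a(u)=\Big(\sum_{r\ge0}F^{(r)}_\beta u^{-r-1}\Big)_\beta.
\end{gather*}
Superscripts in square brackets indicate tensor positions. We write $\equiv_v$ if two series have the same coefficient of $v^{-s-1}$ for all $s\ge0$, and $\equiv$ if they have the same coefficient of $u^{-r-1}v^{-s-1}$ for all $r,s\ge0$. Finally, $(a,j)\in K\times I$ is a {\em Serre pair} if either $j\in K$ and $c_{a,j}<0$, or $j\notin K$ and $c_{a,j}\le-2$.

\vspace{2mm}
\noindent{\bf Theorem A.} {\em The algebra $Y$ has a presentation with generators $H^{(r)}_{\beta,\gamma}$, $E^{(r)}_\gamma$, $F^{(r)}_\beta$ $(a\in K$, $\beta,\gamma\in\Phi_a$, $r\ge0)$ and the following relations. For all $a,b\in K$,
\begin{align}
R_{a,b}(u-v)H_a^{[1]}(u)H_b^{[2]}(v)&=H_b^{[2]}(v)H_a^{[1]}(u)R_{a,b}(u-v),\label{HH}\\
H_a^{[1]}(u)E_b^{[2]}(v)P^-_{a,b}(u-v)&\equiv_v E_b^{[2]}(v)H_a^{[1]}(u)P^+_{a,b}(u-v),\label{HE}\\
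P^-_{a,b}(u-v)F_b^{[2]}(v)H_a^{[1]}(u)&\equiv_v P^+_{a,b}(u-v)H_a^{[1]}(u)F_b^{[2]}(v),\label{HF}\\
[E^{(r)}_\gamma,F^{(s)}_\beta]&=\delta_{a,b}H^{(r+s)}_{\beta,\gamma}\qquad(\gamma\in\Phi_a,\ \beta\in\Phi_b),\label{EF}\\
E_a^{[1]}(u)E_b^{[2]}(v)P^-_{a,b}(u-v)&\equiv E_b^{[2]}(v)E_a^{[1]}(u)P^+_{a,b}(u-v),\label{EE}\\
P^-_{a,b}(u-v)F_b^{[2]}(v)F_a^{[1]}(u)&\equiv P^+_{a,b}(u-v)F_a^{[1]}(u)F_b^{[2]}(v).\label{FF}
\end{align}
For each Serre pair $(a,j)$, and for $X=E$ and $X=F$,
\begin{equation}\label{S}
\big(\ad X^{(0)}_{\alpha_a}\big)^{1-c_{a,j}}X^{(0)}_{\alpha_j}=0\ \text{ if }j\in K,\qquad
\big(\ad X^{(0)}_{\alpha_a}\big)^{-c_{a,j}}X^{(0)}_{\alpha_a+\alpha_j}=0\ \text{ if }j\notin K.
\end{equation}}

For $K=I$ this is Drinfeld's presentation with the Serre relations imposed only in degree zero. In type $A$ it is a form of \cite[Theorem A]{BK1} with different generators for the Levi subalgebra; see Remarks~\ref{typeA} and \ref{gln}. Note that only finitely many Serre relations are needed, and in type $A$ they occur only at interior blocks of size one. If $\g$ is simply laced and no two nodes of $K$ are adjacent, there are none. The excluded case $K=\varnothing$ corresponds to the RTT presentation, for which we refer to \cite{W}.

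Let $Y_K^0$, $Y_K^+$ and $Y_K^-$ be the subalgebras generated by the $H$'s, the $E$'s and the $F$'s. Choose a set $\Xi\subseteq\bigcup_a\Phi_a\times\Phi_a$ such that $\{[e_\gamma,f_\beta]\}_{(\beta,\gamma)\in\Xi}$ is a basis of $\fl$. For each root $\beta$ of $\n^+$, choose $\gamma_1,\dots,\gamma_k\in\bigcup_a\Phi_a$ with sum $\beta$ such that $[\cdots[e_{\gamma_1},e_{\gamma_2}],\dots,e_{\gamma_k}]\ne0$. Put
$$
E_\beta^{(r)}:=[\cdots[E^{(r)}_{\gamma_1},E^{(0)}_{\gamma_2}],\dots,E^{(0)}_{\gamma_k}],\qquad
F_\beta^{(r)}:=[F^{(0)}_{\gamma_k},\dots,[F^{(0)}_{\gamma_2},F^{(r)}_{\gamma_1}]\cdots].
$$

\noindent{\bf Theorem B.} {\em Let $r$ run over the non-negative integers. With respect to any total order, the ordered monomials in
\begin{itemize}
\item[(i)] the $H^{(r)}_{\beta,\gamma}$ with $(\beta,\gamma)\in\Xi$ form a basis of $Y_K^0$;
\item[(ii)] the $E_\beta^{(r)}$ with $\beta$ a root of $\n^+$ form a basis of $Y_K^+$;
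\item[(iii)] the $F_\beta^{(r)}$ with $\beta$ a root of $\n^+$ form a basis of $Y_K^-$;
\item[(iv)] all of these elements form a basis of $Y$.
\end{itemize}
In particular, multiplication $Y_K^-\otimes Y_K^0\otimes Y_K^+\to Y$ is bijective.}
\vspace{2mm}

After recalling the facts we need about $Y$ in $\S$\ref{sdr}, we study the $R$-matrices in $\S$\ref{sR} and construct the generators in $\S$\ref{sgen}. No Gauss factorization is used: the generators are obtained from Drinfeld's by the adjoint action of $\fl$. The relations are verified in $\S$\ref{srel}, and $\S\S$\ref{scur}--\ref{spbw} show that they suffice, by the filtration strategy of \cite{BK1}. In $\S$\ref{ssub} we present the Levi, parabolic and shifted subalgebras, and also $Y_K^+$. In particular, (\ref{HH}) alone defines $Y_K^0$, and (\ref{EE}) alone defines $Y_K^+$ when there are no Serre pairs.

Several ingredients have precedents. The Levi subalgebra $Y_K^0$ appears in \cite{IR}, and a parabolic triangular decomposition of $U_q(\g)$ is given in \cite{G}. The shape of (\ref{P}), and the computation of $\kappa_a$, follow the tensor product graph method \cite{M}. The Serre pairs are those suggested by Kostant's description of $H^2(\n^+)$ \cite{K1}, and the use of shifts to reduce relations to low degree goes back to Levendorskii \cite{L2}.

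\vspace{1mm}
\noindent{\em Notation.} All algebras are over $\C$, and $\{x,y\}:=xy+yx$. We fix a Cartan subalgebra $\h$, a non-degenerate invariant form $(.,.)$ on $\g$, and a Chevalley anti-involution $\tau$ fixing $\h$. For $\beta>0$ we choose root vectors $e_\beta$ and $f_\beta=\tau(e_\beta)$ with $(e_\beta,f_\beta)=1$. Define $\varpi_a\in\h$ by $\alpha_j(\varpi_a)=\delta_{a,j}$. Dual bases of $\fl$ are written $\{p_\la\},\{p^\la\}$, so $\Omega=\sum p_\la\otimes p^\la$; repeated indices $\la,\nu$ are summed over. The tensor flip is $\sigma$. The {\em bracket} of a tensor is its image under $x\otimes y\mapsto[x,y]$.

\section{Drinfeld presentation}\label{sdr}

We define $Y$, following \cite{D}, by generators $x^\pm_{i,r},\xi_{i,r}$ $(i\in I,\ r\ge0)$ and relations
\begin{gather*}
[\xi_{i,r},\xi_{j,s}]=0,\qquad[\xi_{i,0},x^\pm_{j,s}]=\pm(\alpha_i,\alpha_j)x^\pm_{j,s},\qquad[x^+_{i,r},x^-_{j,s}]=\delta_{i,j}\xi_{i,r+s},\\
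[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]=\pm\tfrac12(\alpha_i,\alpha_j)\{\xi_{i,r},x^\pm_{j,s}\},\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm\tfrac12(\alpha_i,\alpha_j)\{x^\pm_{i,r},x^\pm_{j,s}\},\\
\operatorname{Sym}_{r_1,\dots,r_k}[x^\pm_{i,r_1},\dots,[x^\pm_{i,r_k},x^\pm_{j,s}]\cdots]=0\qquad(i\ne j,\ k=1-c_{i,j}).
\end{gather*}
Two theorems about $Y$ will be quoted.
\begin{itemize}
\item[(Y1)] (\cite{L1}) Filter $Y$ by giving $x^\pm_{i,r},\xi_{i,r}$ degree $r$. Then $\gr Y\cong U(\g[t])$, and the symbols of $x^+_{i,r},x^-_{i,r},\xi_{i,r}$ are $e_{\alpha_i}t^r$, $f_{\alpha_i}t^r$, $[e_{\alpha_i},f_{\alpha_i}]t^r$. So we may regard $U(\g)$ as a subalgebra of $Y$.
\item[(Y2)] (\cite{D}, \cite[Theorem 2.6]{GRW}) Let $\eta:\h\to Y$ be the linear map with $\eta(\xi_{i,0})=\xi_{i,1}-\frac12\xi_{i,0}^2$. There is a linear map $J:\g\to Y$ such that $[x,J(y)]=J([x,y])$ for $x,y\in\g$, and $J(h)=\eta(h)+\frac14\sum_{\beta>0}\beta(h)\{e_\beta,f_\beta\}$ for $h\in\h$.
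\end{itemize}

Inspection of the relations shows that $\tau$ extends to an anti-involution of $Y$ which fixes $\xi_{i,r}$ and swaps $x^+_{i,r}$ with $x^-_{i,r}$. It also shows that, for $a\in I$ and $k\ge0$, there is a derivation $\partial_{a,k}$ of $Y$ with
$$
\partial_{a,k}(\xi_{j,r})=0,\qquad\partial_{a,k}(x^\pm_{j,r})=\pm\delta_{a,j}x^\pm_{j,r+k}.
$$
We have $[\eta(h),x^\pm_{j,r}]=\pm\alpha_j(h)x^\pm_{j,r+1}$. Hence $\partial_{a,0}=\ad\varpi_a$ and $\partial_{a,1}=\ad\eta(\varpi_a)$. For $a\in K$, the derivation $\partial_{a,k}$ kills $\fl$, so it commutes with $\ad\fl$.

\section{$R$-matrices}\label{sR}

We use the following standard facts; see \cite{K2}. Each non-zero $\g(\mu)$ with $\mu\ne0$ is an irreducible $\fl$-module. The lowest weight vector of $V_a$ is $e_{\alpha_a}$. The Lie algebra $\n^\pm$ is generated by the spaces $\g(\pm\eps_a)$.

The operator $\Omega$ on $V_a\otimes V_b$ is, up to adding and multiplying by scalars, the action of the Casimir element of $U(\fl)$. So it is semisimple and it preserves every $\fl$-submodule.

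\begin{Lemma}\label{bracket}
The bracket vanishes on $Z_{a,b}$ and maps $M_{a,b}$ isomorphically onto $\g(\eps_a+\eps_b)$.
\end{Lemma}

\begin{proof}
Take $x\in V_a$, $x'\in V_b$, $y\in\g(-\eps_a)$ and $y'\in\g(-\eps_b)$. Invariance of the form and the Jacobi identity give
\begin{align*}
(\Omega(x\otimes x'),y\otimes y')&=([x,y],[x',y']),\\
([x,x'],[y,y'])&=([x,y],[x',y'])-([x,y'],[x',y]).
\end{align*}
The last term is zero if $a\ne b$, as $\g(\eps_a-\eps_b)=0$. Let $\zeta\in V_a\otimes V_b$, and suppose $\zeta$ is antisymmetric if $a=b$. Then the pairing of the bracket of $\zeta$ with $[y,y']$ is $(1+\delta_{a,b})(\Omega\zeta,y\otimes y')$. The elements $[y,y']$ span $\g(-\eps_a-\eps_b)$, so $\zeta$ has bracket zero if and only if $\Omega\zeta=0$. Since $[V_a,V_b]=\g(\eps_a+\eps_b)$, the lemma follows.
\end{proof}

Suppose that $M_{a,a}\ne0$. It is then irreducible, so $\Omega$ acts on it by a scalar $\omega$. There exist $h\in\h$ and an eigenvector $\chi\in S^2V_a$ of $\Omega$ such that $h^{[1]}\chi$ has non-zero bracket. To see this, take $\beta,\gamma\in\Phi_a$ whose sum is a root, take $h$ with $\beta(h)\ne\gamma(h)$, and let $\chi$ be a suitable eigencomponent of $e_\beta\otimes e_\gamma+e_\gamma\otimes e_\beta$. If $\Omega\chi=\omega'\chi$, we set
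\begin{equation}\label{kappa}
\kappa_a:=\tfrac14\,\omega'(\omega-\omega').
\end{equation}
Lemma~\ref{lEE} will show that $\kappa_a$ does not depend on the choices.

The following identities are immediate from (\ref{P}):
\begin{gather}
R_{a,b}(u)=1+\Omega u^{-1}+\tfrac12\Omega^2u^{-2}+O(u^{-3}),\label{exp}\\
R_{b,a}(-u)=\sigma R_{a,b}(u)^{-1}\sigma,\qquad P^+_{a,a}(u)=-\sigma P^-_{a,a}(-u).\label{unit}
\end{gather}
In the basis $\{e_\beta\}$, the transpose of the matrix of $p\in\fl$ on $V_a$ is the matrix of $\tau(p)$. Hence $\Omega$ and $P^\pm_{a,b}(u)$ are symmetric matrices.

\begin{Lemma}\label{normalizer}
Let $W=\bigoplus_{a\in K}V_a$.
\begin{itemize}
\item[(i)] The action of $\fl$ on $W$ is faithful, and the elements $[e_\gamma,f_\beta]$ with $\beta,\gamma\in\Phi_a$, $a\in K$, span $\fl$.
\item[(ii)] If $X\in\bigoplus_a\End(V_a)$ satisfies $[\Omega,X^{[1]}+X^{[2]}]=0$ on $W\otimes W$, then $X\in\fl$.
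\end{itemize}
\end{Lemma}

\begin{proof}
The kernel of the action is an ideal of $\fl$ centralizing $\n^\pm$. It is therefore a proper ideal of $\g$, so it is zero. As $(p,[e_\gamma,f_\beta])=([p,e_\gamma],f_\beta)$, this proves (i).

In (ii) we have $[X,p_\la]\otimes p^\la=-p_\la\otimes[X,p^\la]$, so $[X,\fl]\subseteq\fl$. The derivation $\ad X$ of $\fl$ kills the center, which acts by scalars on each $V_a$. Hence it is inner. After subtracting an element of $\fl$ we may assume that $X$ commutes with $\fl$. Then $X$ is a scalar on each $V_a$, so it is a linear combination of the $\varpi_a$.
\end{proof}

\begin{Remark}
Here are two examples, with roots of square length $2$.

Let $\g=\mathfrak{so}_{2n}$ and $K=\{a\}$ with $2\le a\le n-2$. Then $V_a=\C^a\otimes\C^N$, where $N=2n-2a$, and $M_{a,a}\cong\Lambda^2\C^a$. We have $\omega=-N$, and we may take $\omega'=-2$. So $\kappa_a=\frac N2-1$.

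Let $\g$ be of type $E_8$ and $[\fl,\fl]$ of type $E_7$. Then $\dim V_a=56$. The summands of $V_a\otimes V_a$ have dimensions $1463,1539,133,1$, and $\Omega$ acts on them by $2,0,-10,-28$. So $\kappa_a=45$, and the eigenvalues of $R_{a,a}(u)$ are
$$
\frac{u+1}{u-1},\qquad1,\qquad\frac{u-5}{u+5},\qquad\frac{(u-5)(u-9)}{(u+5)(u+9)}.
$$
\end{Remark}

\section{Parabolic generators}\label{sgen}

Let $V:=\bigoplus_{a\in K}V_a[z]$. For $x\in V_a$ and $y\in\g(-\eps_a)$, put
$$
E(xz^r):=\partial_{a,r}(x),\qquad F(yz^r):=-\partial_{a,r}(y).
$$
These define $\fl$-equivariant linear maps to $Y$. We have $E(x)=x$, $F(y)=y$, $E(e_{\alpha_a}z^r)=x^+_{a,r}$ and $F(f_{\alpha_a}z^r)=x^-_{a,r}$. Since $e_{\alpha_a}$ generates $V_a$, equivariance implies that
\begin{equation}\label{shift}
\partial_{b,k}E(xz^r)=\delta_{a,b}E(xz^{r+k})\qquad(b\in K).
\end{equation}
Now define, for $\beta,\gamma\in\Phi_a$,
$$
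E^{(r)}_\gamma:=E(e_\gamma z^r),\qquad F^{(r)}_\beta:=F(f_\beta z^r),\qquad H^{(r)}_{\beta,\gamma}:=[E^{(r)}_\gamma,f_\beta].
$$
These elements have filtered degree $r$, with symbols $e_\gamma t^r$, $f_\beta t^r$ and $[e_\gamma,f_\beta]t^r$.

The $\fl$-module $V_a\otimes\g(-\eps_b)$ is generated by $e_{\alpha_a}\otimes f_{\alpha_b}$, the tensor product of a lowest and a highest weight vector. So (\ref{EF}) follows by equivariance from $[x^+_{a,r},x^-_{b,s}]=\delta_{a,b}\xi_{a,r+s}$. It follows in turn that
\begin{equation}\label{tau}
\tau(E^{(r)}_\beta)=F^{(r)}_\beta,\qquad\tau(H^{(r)}_{\beta,\gamma})=H^{(r)}_{\gamma,\beta}.
\end{equation}

All commutators in filtered degree one will be computed from a single map $\Theta$. Write $\langle x\otimes y\rangle:=\frac14\{x,y\}$. Let $C=\sum_\mu C_\mu$ be the Casimir tensor of $\g$, with $C_\mu\in\g(\mu)\otimes\g(-\mu)$. Thus $C_0=\Omega$. Let $C_-:=\sum_{\mu<0}C_\mu$, where $\mu<0$ means that $\mu$ is non-zero with no positive entry. Define
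$$
\Theta(x):=J(x)+\langle x^{[1]}C_-\rangle\qquad(x\in\g),
$$
where $x$ acts on tensors by the adjoint action. For $h\in\h$, (Y2) gives
\begin{equation}\label{thetah}
\Theta(h)=\eta(h)+\tfrac14\sum\beta(h)\{e_\beta,f_\beta\},
\end{equation}
where the sum is over the positive roots of $\fl$. The next lemma is a parabolic version of \cite[Lemma 2.7]{GRW}.

\begin{Lemma}\label{theta}
The map $\Theta$ is $\fl$-equivariant. For $x\in\g$, $x'\in V_b$ and $y\in\g(-\eps_b)$, we have
\begin{itemize}
\item[(i)] $[\Theta(x),x']=\Theta([x,x'])+\frac14\{[p_\la,x],[p^\la,x']\}$;
\item[(ii)] $[\Theta(x),y]=\Theta([x,y])+\frac14\{[x,[y,p^\la]],p_\la\}$;
\item[(iii)] $\Theta(x')=E(x'z)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For any $q\in\g$, the equivariance of $J$ and of $\langle.\rangle$ gives
$$
[\Theta(x),q]=\Theta([x,q])-\big\langle x^{[1]}(q^{[1]}+q^{[2]})C_-\big\rangle.
$$
The last term vanishes for $q\in\fl$. Invariance of $C$ says that
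$$
x'^{[1]}C_\mu=-x'^{[2]}C_{\mu+\eps_b},\qquad y^{[2]}C_\mu=-y^{[1]}C_{\mu+\eps_b}.
$$
The degrees of $\g$ of the form $\mu+\eps_b$ with $\mu<0$ are the negative degrees and $0$. Summing over $\mu<0$, we therefore get $(x'^{[1]}+x'^{[2]})C_-=-x'^{[2]}\Omega$ and $(y^{[1]}+y^{[2]})C_-=-y^{[1]}\Omega$. This proves (i) and (ii).

For (iii), take $x=\varpi_b$ in (i). This element is central in $\fl$, and $\Theta(\varpi_b)=\eta(\varpi_b)$ by (\ref{thetah}). So $\Theta(x')=\partial_{b,1}(x')$.
\end{proof}

Let $A^\la$ be the matrix of $p^\la$ on $V_a$, and let $H_a^{(r)}:=(H^{(r)}_{\beta,\gamma})_{\beta,\gamma\in\Phi_a}$.

\begin{Lemma}\label{degone}
For $p\in\fl$, $X\in V$, $x\in V_a$ and $x'\in V_b$, we have
\begin{itemize}
\item[(i)] $[\Theta(p),E(X)]=E(zpX)+\frac14\{[p_\la,p],E(p^\la X)\}$;
\item[(ii)] $[E(xz),x']-[x,E(x'z)]=\frac12\{[p_\la,x],[p^\la,x']\}$;
\item[(iii)] $H_a^{(0)}=A^\la p_\la$ and $H_a^{(1)}=A^\la\Theta(p_\la)+\frac14A^\la A^\nu\{p_\la,p_\nu\}$.
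\end{itemize}
\end{Lemma}

\begin{proof}
For $X\in V_b$, (i) is Lemma~\ref{theta}(i),(iii). The derivation $\partial_{b,r}$ kills $\Theta(\h)$ by (\ref{thetah}), hence it kills $\Theta(\fl)$ by equivariance. Applying it gives (i) for $X\in V_bz^r$.

For (ii), add Lemma~\ref{theta}(i) to the same identity with $x$ and $x'$ exchanged.

For (iii), the $(\beta,\gamma)$-entry of $A^\la$ is $(p^\la,[e_\gamma,f_\beta])$, and that of $A^\la A^\nu$ is $(p^\nu,[e_\gamma,[f_\beta,p^\la]])$. Now use Lemma~\ref{theta}(ii),(iii).
\end{proof}

\begin{Remark}\label{levi}
The algebra $Y_K^0$ is generated by all $\xi_{i,r}$ together with the $x^\pm_{j,r}$ for $j\notin K$. Indeed, $H^{(r)}_{\beta,\gamma}$ lies in the $\fl$-module generated by $\xi_{a,r}=H^{(r)}_{\alpha_a,\alpha_a}$. Conversely, $Y_K^0$ contains $\fl$ and $\Theta(\fl)$ by Lemmas~\ref{normalizer}(i) and \ref{degone}(iii). So it contains $\eta(\h)$, and hence $x^\pm_{j,r}$ and $\xi_{j,r}$ for $j\notin K$.
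\end{Remark}

\begin{Remark}\label{typeA}
Let $\g=\mathfrak{sl}_n$. Then $\Phi_a$ indexes the entries of a block just above the diagonal, and $M_{a,a}=0$. The Drinfeld generators in \cite[Remark 5.12]{BK1} differ from ours by the signs $(-1)^r$. It follows by equivariance that our $E_a(u)$ is obtained from the corresponding block of the Gauss factor $E(u)$ of \cite{BK1} by substituting $-u-\frac{a-1}2$ for $u$ and changing the sign. The same holds for $F_a(u)$. Comparing the commutators $[E,F]$, we see that $H_a(u)$ is built from the products of the entries of $D_k^{-1}$ and $D_{k+1}$, where $D_k,D_{k+1}$ are the diagonal blocks adjacent to the node $a$.
\end{Remark}

\section{Exchange relations}\label{srel}

The proof of Theorem A has two parts. This section contains the first, which is to check the relations in $Y$. We already have (\ref{EF}), and (\ref{S}) holds in $\g$. Since $P^\pm_{a,b}(u)$ are symmetric matrices, $\tau$ carries (\ref{HE}) to (\ref{HF}) and (\ref{EE}) to (\ref{FF}). It remains to prove (\ref{EE}), (\ref{HE}) and (\ref{HH}). We drop the subscripts from $P^\pm$ and $R$.

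Identify $V_a[z]\otimes V_b[z]$ with $(V_a\otimes V_b)[z,w]$. On this space define linear maps
$$
E_{12}(X\otimes X'):=E(X)E(X'),\qquad E_{21}(X\otimes X'):=E(X')E(X).
$$
Then (\ref{EE}) says that
\begin{equation}\label{EE1}
E_{12}(P^-(z-w)g)=E_{21}(P^+(z-w)g)\qquad\text{for all }g\in(V_a\otimes V_b)[z,w].
\end{equation}
If $a=b$, the right side equals $-E_{12}(P^-(z-w)g(w,z))$ by (\ref{unit}). In that case (\ref{EE1}) is therefore equivalent to
\begin{equation}\label{EE2}
E_{12}(P^-(z-w)g)=0\qquad\text{whenever }g(z,w)=g(w,z).
\end{equation}

\begin{Lemma}\label{lEE}
The relation (\ref{EE}) holds in $Y$, and $\kappa_a$ is independent of the choices made in (\ref{kappa}).
\end{Lemma}

\begin{proof}
By (\ref{shift}), applying $\partial_{a,k}$ and $\partial_{b,k}$ multiplies $g$ by $z^k$ and $w^k$ if $a\ne b$, and by $z^k+w^k$ if $a=b$. So it suffices to treat constant $g$. For $g\in Z_{a,b}$, (\ref{EE1}) follows from Lemma~\ref{bracket}. On the summand where $P^\pm$ have degree one, it is Lemma~\ref{degone}(ii). This leaves $a=b$ and $g\in M_{a,a}$.

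Let $N$ be the kernel of $E_{12}$ on $(V_a\otimes V_a)[z,w]$. It is stable under $\fl$, under $\Omega$, and under multiplication by $z+w$. Take $h,\chi,\omega,\omega'$ as in (\ref{kappa}). The tensor $[p_\la,h]\otimes p^\la$ is antisymmetric, so Lemma~\ref{degone}(i) can be rewritten as
$$
[\Theta(h),E(X)]=E(zhX)+\tfrac12E(p^\la X)[p_\la,h]+E(\hat hX),\qquad\hat h:=\tfrac18[[p_\la,h],p^\la]\in\fl.
$$
Apply this to both factors of a product, and move the elements $[p_\la,h]$ to the right. We get
$$
[\Theta(h),E_{12}(f)]=E_{12}\big((zh^{[1]}+wh^{[2]}+\tfrac12[\Omega,h^{[2]}])f\big)+E_{12}(\hat hf)+\tfrac12E_{12}(p^\la f)[p_\la,h].
$$
Hence $N$ is stable under $zh^{[1]}+wh^{[2]}+\frac12[\Omega,h^{[2]}]$. Put $D:=h^{[1]}-h^{[2]}$, so that $[D,\Omega]=2[\Omega,h^{[2]}]$. Doubling our operator and subtracting $(z+w)(h^{[1]}+h^{[2]})$, we find that $N$ is stable under $(z-w)D+\frac12[D,\Omega]$.

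We have already shown that $(z-w-\frac12\omega')\chi\in N$. Therefore
$$
\big(z-w-\tfrac12(\Omega-\omega')\big)\big(z-w-\tfrac12\omega'\big)D\chi\in N.
$$
The tensor $D\chi$ is antisymmetric, and its bracket is twice that of $h^{[1]}\chi$. So its component $\zeta$ in $M_{a,a}$ is non-zero. Projecting onto the $\omega$-eigenspace of $\Omega$ gives
$$
\big((z-w)^2-\tfrac12\omega(z-w)+\kappa_a\big)\zeta\in N.
$$
As $M_{a,a}$ is irreducible, the same holds for every $\zeta\in M_{a,a}$. This is (\ref{EE2}).

Two different values of $\kappa_a$ would give $M_{a,a}\subseteq N$. This is impossible, because $E_{12}(\zeta)$ is half the bracket of $\zeta$ for $\zeta\in M_{a,a}$.
\end{proof}

From now on, $R(u-v)$ is expanded as a power series in $u^{-1}$ with coefficients polynomial in $v$. Multiplication by Laurent series in $u^{-1}$ with such coefficients preserves $\equiv_v$. So, in any algebra, (\ref{HE}) and (\ref{HF}) are equivalent to
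\begin{equation}\label{HER}
\begin{aligned}
H_a^{[1]}(u)E_b^{[2]}(v)&\equiv_vE_b^{[2]}(v)H_a^{[1]}(u)R(u-v),\\
F_b^{[2]}(v)H_a^{[1]}(u)&\equiv_vR(u-v)H_a^{[1]}(u)F_b^{[2]}(v).
\end{aligned}
\end{equation}

\begin{Lemma}\label{lHE}
The relation (\ref{HE}) holds in $Y$.
\end{Lemma}

\begin{proof}
First we prove (\ref{HE}) with $\equiv$ in place of $\equiv_v$. Fix $y\in\g(-\eps_a)$, and define
$$
\phi(X\otimes X'):=[E(X),y]E(X'),\qquad\phi'(X\otimes X'):=E(X')[E(X),y].
$$
We must show that $\phi(P^-(z-w)g)=\phi'(P^+(z-w)g)$ for all $g$. If $a\ne b$, take the commutator of (\ref{EE1}) with $y$. If $a=b$, take the commutator of (\ref{EE2}) with $F(yz^k)$ and use (\ref{EF}). For $g$ symmetric in $z$ and $w$, this gives
$$
0=\phi(z^kP^-(z-w)g)+\phi'(z^k\sigma P^-(w-z)g)=\phi(P^-(z-w)z^kg)-\phi'(P^+(z-w)z^kg).
$$
The elements $z^kg$ span $(V_a\otimes V_a)[z,w]$, so the claim follows.

Next we check the coefficients of $u^0,u^{-1},u^{-2}$ in the first relation of (\ref{HER}). The first is trivial. By (\ref{exp}), the other two say that, for $X\in V_b[z]$,
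\begin{align*}
[H_a^{(0)},E(X)]&=A^\la E(p_\la X),\\
[H_a^{(1)},E(X)]&=A^\la E(zp_\la X)+A^\la A^\nu\big(E(p_\nu X)p_\la+\tfrac12E(p_\la p_\nu X)\big)\\
&=A^\la E(zp_\la X)+\tfrac12A^\la A^\nu\{p_\la,E(p_\nu X)\}.
\end{align*}
The first identity is the equivariance of $E$. For the second, use Lemma~\ref{degone}(iii). Invariance of $\Omega$ gives $A^\la\otimes[p^\nu,p_\la]=[A^\la,A^\nu]\otimes p_\la$. So, by Lemma~\ref{degone}(i), the first term of $H_a^{(1)}$ contributes
$$
A^\la E(zp_\la X)+\tfrac14[A^\la,A^\nu]\{p_\la,E(p_\nu X)\}.
$$
The second term contributes $\frac14\{A^\la,A^\nu\}\{p_\la,E(p_\nu X)\}$. The sum is as required.

Thus the difference of the two sides of the first relation in (\ref{HER}) is $\equiv_v$ to a series which is $O(u^{-3})$. Multiply by $P^-(u-v)$, which has degree at most $2$ in $u$. It follows that the coefficient of $v^{-s-1}$ in the difference of the two sides of (\ref{HE}) involves only negative powers of $u$. By the first paragraph it involves none, so it is zero.
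\end{proof}

\begin{Lemma}\label{lHH}
The relation (\ref{HH}) holds in $Y$.
\end{Lemma}

\begin{proof}
Let $R_{\beta,\gamma}(u)$, for $\beta,\gamma\in\Phi_b$, be the entries of $R(u)$ with respect to its second tensor factor. Write $E_\gamma(v)$ and $F_\beta(v)$ for the entries of $E_b(v)$ and $F_b(v)$. By (\ref{HER}),
\begin{align*}
H_a(u)E_\gamma(v)&\equiv_v\textstyle\sum_\delta E_\delta(v)H_a(u)R_{\delta,\gamma}(u-v),\\
F_\beta(v')H_a(u)&\equiv_{v'}\textstyle\sum_\delta R_{\beta,\delta}(u-v')H_a(u)F_\delta(v').
\end{align*}
Let $B_{\beta,\gamma}$ be either $E_\gamma(v)F_\beta(v')$ or $F_\beta(v')E_\gamma(v)$. Using each of these relations once, we see that
$$
\sum_\delta R_{\beta,\delta}(u-v')H_a(u)B_{\delta,\gamma}\qquad\text{and}\qquad\sum_\delta B_{\beta,\delta}H_a(u)R_{\delta,\gamma}(u-v)
$$
agree in all terms with negative powers of both $v$ and $v'$. So the same is true when $B_{\beta,\gamma}$ is their difference, which is $\sum_{r,s}H^{(r+s)}_{\beta,\gamma}v^{-r-1}v'^{-s-1}$. Taking the coefficient of $v'^{-1}$ shows that
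$$
\Psi:=R(u-v)H_a^{[1]}(u)H_b^{[2]}(v)-H_b^{[2]}(v)H_a^{[1]}(u)R(u-v)\equiv_v0.
$$

Choose a non-zero scalar polynomial $q$ such that $qR$ and $qR^{-1}$ are polynomials. We now work with matrices over $Y[[u^{-1},v^{-1}]][u,v]$. We have shown that $q(u-v)\Psi$ has no negative powers of $v$. Exchange $(a,u)$ with $(b,v)$ and use (\ref{unit}). This shows that $q(u-v)R(u-v)^{-1}\Psi R(u-v)^{-1}$ has no negative powers of $u$. Multiplying on both sides by $qR$, we conclude that $q(u-v)^3\Psi$ is a polynomial in $u$ and $v$.

Substitute $v=u-w$ and expand in powers of $u^{-1}$. This polynomial becomes
$$
q(w)^3\big(R(w)H_a^{[1]}(u)H_b^{[2]}(u-w)-H_b^{[2]}(u-w)H_a^{[1]}(u)R(w)\big),
$$
which involves only negative powers of $u$. Hence it is zero, and $\Psi=0$.
\end{proof}

\section{Current algebras}\label{scur}

For the second part of the proof we need the classical limit of the presentation. The first lemma is well known (cf.\ \cite{L1}); we include a short proof. It applies to any semisimple Lie algebra.

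\begin{Lemma}\label{borel}
Let $\mathfrak u$ be the span of all positive root vectors. Let $\m$ be the Lie algebra with generators $e_{i,r}$ $(i\in I,\ r\ge0)$ and relations
$$
[e_{i,r+1},e_{j,s}]=[e_{i,r},e_{j,s+1}],\qquad(\ad e_{i,0})^{1-c_{i,j}}e_{j,s}=0\quad(i\ne j).
$$
Then $e_{i,r}\mapsto e_{\alpha_i}t^r$ defines an isomorphism $\m\to\mathfrak u[t]$.
\end{Lemma}

\begin{proof}
The map is surjective. Both sides are graded by weight $\beta$ and degree $r$, with finite dimensional components, so it suffices to compare dimensions. The first relation says that $[e_{i,r},e_{j,s}]$ depends only on $i,j$ and $r+s$. In particular $[e_{i,r},e_{i,s}]=0$. This settles the weights in $\Z\alpha_i$. It also shows that $\h[t]$ acts on $\m$ by derivations, with $(ht^k)e_{j,r}=\alpha_j(h)e_{j,r+k}$.

Fix $i$, and let $h_i$ be the $i$th simple coroot. We claim that there is a derivation $d:\m\to\h[t]\ltimes\m$ with $d(e_{j,r})=-\delta_{i,j}h_it^r$. The rule respects the first relation. For $j\ne i$ it gives
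\begin{align*}
d\big((\ad e_{i,0})^ke_{j,s}\big)&=-k(c_{i,j}+k-1)(\ad e_{i,0})^{k-1}e_{j,s},\\
d\big((\ad e_{j,0})^ke_{i,s}\big)&=c_{i,j}(\ad e_{j,0})^{k-1}e_{j,s}.
\end{align*}
These vanish for $k=1-c_{i,j}$ and $k=1-c_{j,i}$ respectively, which proves the claim.

For $\beta\notin\Z\alpha_i$, the operators $\ad e_{i,0},h_i,d$ make $\bigoplus_k\m_{\beta+k\alpha_i,r}$ an $\mathfrak{sl}_2$-module. The operator $\ad e_{i,0}$ is locally nilpotent because it is so on the generators, and $d$ is locally nilpotent because it lowers weights. Hence $\dim\m_{\beta,r}=\dim\m_{s_i\beta,r}$. The same equality holds for $\mathfrak u[t]$. Every non-zero sum $\beta$ of simple roots has $(\beta,\alpha_i)>0$ for some $i$, so induction on the height of $\beta$ completes the proof.
\end{proof}

Let $T$ be the tensor algebra of $V$. It is graded by $\Z^K$ and by degree in $z$. The Lie algebra $\fl[t]$ acts on it by derivations, with $(pt^k)(xz^r)=[p,x]z^{r+k}$. Let $\pi:T\to U(\n^+[t])$ be the homomorphism with $xz^r\mapsto xt^r$. Let $Q$ be the kernel of $\pi$ on $[V,V]\subset T$. We regard the relations (\ref{EE}), and the relations (\ref{S}) for $X=E$, as elements of $T$, by replacing $E_\gamma^{(r)}$ with $e_\gamma z^r$. The {\em top term} of an element of $T$ is its non-zero component of highest $z$-degree.

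\begin{Lemma}\label{top}
The space $Q$ is spanned by top terms of linear combinations of the relations (\ref{EE}).
\end{Lemma}

\begin{proof}
For $a\ne b$, the relevant component of $[V,V]$ is identified with $(V_a\otimes V_b)[z,w]$. The map $\pi$ takes the bracket and sets $z=w=t$. By Lemma~\ref{bracket}, its kernel is $Z_{a,b}[z,w]\oplus(z-w)M_{a,b}[z,w]$. Compare with (\ref{EE1}).

For $a=b$, let $\mathcal S$ be the ring of symmetric polynomials in $z,w$. The relevant component is $(z-w)\mathcal S\cdot S^2V_a\oplus\mathcal S\cdot\Lambda^2V_a$. The kernel of $\pi$ on it is
$$
(z-w)\mathcal S\cdot S^2V_a\ \oplus\ \mathcal S\cdot Z_{a,a}\ \oplus\ (z-w)^2\mathcal S\cdot M_{a,a}.
$$
Compare with (\ref{EE2}).
\end{proof}

\begin{Lemma}\label{nil}
Let $\mathcal I$ be an $\fl[t]$-stable two-sided ideal of $T$ containing $Q$ and the elements (\ref{S}). Then there is a surjective homomorphism $U(\n^+[t])\to T/\mathcal I$ with $xt^r\mapsto xz^r$ for $x\in V_a$.
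\end{Lemma}

\begin{proof}
In the Lie algebra $\fl[t]\ltimes T/\mathcal I$, put $e_{i,r}:=e_{\alpha_i}t^r$ for $i\notin K$ and $e_{i,r}:=e_{\alpha_i}z^r$ for $i\in K$. We check the relations of Lemma~\ref{borel}.

The first relation comes from $Q$ if $i,j\in K$, and from the definition of the action otherwise. For the second it is enough to take $s=0$, since we can then apply $\ad(ht^s)$ with $\alpha_i(h)=0$ and $\alpha_j(h)=1$. If $i\notin K$, or if $j\notin K$ and $c_{i,j}=0$, the relation already holds in $\fl\ltimes V$. If $(i,j)$ is a Serre pair, it is (\ref{S}). The remaining cases have $i\in K$, and either $j\in K$ and $c_{i,j}=0$, or $j\notin K$ and $c_{i,j}=-1$. In both, the relation lies in $Q$.

We obtain a homomorphism $\mathfrak u[t]\to\fl[t]\ltimes T/\mathcal I$ which is the identity on $\mathfrak u\cap\fl$. The $(\mathfrak u\cap\fl)$-module $V_a$ is generated by $e_{\alpha_a}$, so the homomorphism sends $xt^r$ to $xz^r$ for all $x\in V_a$. Now restrict it to $\n^+[t]$, which is generated by these elements.
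\end{proof}

\section{PBW theorem}\label{spbw}

Let $\hY$ be the algebra defined by the generators and relations of Theorem A. The formulae (\ref{tau}) define an anti-involution $\tau$ of $\hY$. Let $\hY^0,\hY^+,\hY^-$ be the subalgebras generated by the $H$'s, $E$'s and $F$'s. Filter each of them by giving a generator with superscript $(r)$ degree $r$. The argument in the next lemma is modeled on Wendlandt's analysis of extended Yangians \cite{W}.

\begin{Lemma}\label{spanH}
There is a surjective homomorphism $U(\fl[t])\to\gr\hY^0$ sending $[e_\gamma,f_\beta]t^r$ to $\gr_rH^{(r)}_{\beta,\gamma}$.
\end{Lemma}

\begin{proof}
Write $G_1=H_a^{[1]}(u)-1$, $G_2=H_b^{[2]}(v)-1$ and $R=R(u-v)$. Then (\ref{HH}) reads
$$
[G_1,G_2]=-[R-1,G_1+G_2]-(R-1)G_1G_2+G_2G_1(R-1).
$$
The coefficient of $u^{-r-1}v^{-s-1}$ in each term has degree at most $r+s$. On the right, only the summand $\Omega(u-v)^{-1}$ of $R-1$ in the first term can contribute in degree $r+s$. Let $G^{(r)}$ be the block diagonal matrix on $W$ with entries $\gr_rH^{(r)}_{\beta,\gamma}$, and put $G(u)=\sum_rG^{(r)}u^{-r-1}$. We conclude that
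\begin{equation}\label{cl}
(u-v)[G^{[1]}(u),G^{[2]}(v)]=-[\Omega,G^{[1]}(u)+G^{[2]}(v)].
\end{equation}

Setting $v=u$ gives $[\Omega,G^{[1]}(u)+G^{[2]}(u)]=0$. By Lemma~\ref{normalizer}(ii), there are linear maps $X_r:\fl\to\gr\hY^0$ such that $G^{(r)}=p^\la\otimes X_r(p_\la)$. The right side of (\ref{cl}) equals $[\Omega,G^{[2]}(u)-G^{[2]}(v)]$. Dividing by $u-v$ and comparing coefficients, we get
$$
p^\la\otimes p^\nu\otimes[X_r(p_\la),X_s(p_\nu)]=-p^\la\otimes[p_\la,p^\nu]\otimes X_{r+s}(p_\nu)=p^\la\otimes p^\nu\otimes X_{r+s}([p_\la,p_\nu]).
$$
Since $W$ is faithful, $pt^r\mapsto X_r(p)$ is a Lie algebra homomorphism. The $(\beta,\gamma)$-entry of $G^{(r)}$ is $X_r([e_\gamma,f_\beta])$, which completes the proof.
\end{proof}

\begin{Lemma}\label{spanE}
There is a surjective homomorphism $U(\n^+[t])\to\gr\hY^+$ sending $e_\gamma t^r$ to $\gr_rE^{(r)}_\gamma$ for $\gamma\in\Phi_a$.
\end{Lemma}

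\begin{proof}
Let $E:T\to\hY^+$ be the natural surjection, and let $\mathcal I$ be the span of the top terms of the elements of $\ker E$. Then $\mathcal I$ is an ideal and $\gr\hY^+=T/\mathcal I$. It contains the elements (\ref{S}), and it contains $Q$ by Lemma~\ref{top}. By Lemma~\ref{nil}, it remains to show that $\mathcal I$ is $\fl[t]$-stable.

Fix $b\in K$. For $\delta,\gamma\in\Phi_b$, define a series $\mathcal R_{\delta,\gamma}(u)$ of operators on $T$ as follows. On $(V_{a_1}\otimes\dots\otimes V_{a_k})[z_1,\dots,z_k]$, it is the $(\delta,\gamma)$-entry, with respect to an extra tensor factor $V_b$ in position $0$, of
$$
R^{[0,k]}_{b,a_k}(u-z_k)\cdots R^{[0,1]}_{b,a_1}(u-z_1).
$$
Repeated use of (\ref{HER}) gives
$$
H_b(u)_{\beta,\gamma}\,E(f)=\sum_\delta E(\mathcal R_{\delta,\gamma}(u)f)\,H_b(u)_{\beta,\delta}\qquad(f\in T).
$$
The transpose of $H_b(u)$ has constant term $1$, so it is invertible. Hence the coefficients of $\mathcal R_{\delta,\gamma}(u)$ preserve $\ker E$.

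By (\ref{exp}), the coefficient of $u^{-r-1}$ in $\mathcal R_{\delta,\gamma}(u)$ is the action of $[e_\gamma,f_\delta]t^r$, plus operators which raise $z$-degree by less than $r$. So $\mathcal I$ is stable under $[e_\gamma,f_\delta]t^r$. As $b$ varies, these elements span $\fl[t]$ by Lemma~\ref{normalizer}(i).
\end{proof}

\begin{Lemma}\label{tri}
We have $\hY=\hY^-\hY^0\hY^+$.
\end{Lemma}

\begin{proof}
Multiplying the relations (\ref{HER}) by $R(u-v)^{-1}$ shows that $\hY^+\hY^0\subseteq\hY^0\hY^+$ and $\hY^0\hY^-\subseteq\hY^-\hY^0$. With (\ref{EF}), this gives $[E^{(r)}_\gamma,\hY^-]\subseteq\hY^-\hY^0$ for each generator $E^{(r)}_\gamma$. So $\hY^-\hY^0\hY^+$ is a left ideal containing $1$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
By $\S$\ref{srel}, there is a homomorphism $\hY\to Y$ sending each generator to the element of the same name. By Lemmas~\ref{spanH} and \ref{spanE}, and by applying $\tau$, the algebras $\hY^0,\hY^+,\hY^-$ are spanned by the ordered monomials of Theorem B(i), (ii) and (iii). By Lemma~\ref{tri}, $\hY$ is spanned by the ordered monomials of (iv), for any order that puts the $F$'s first and the $E$'s last.

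The symbols in $\gr Y=U(\g[t])$ of the elements listed in Theorem B form a basis of $\g[t]$. By (Y1), the ordered monomials in these elements form a basis of $Y$, whatever the order. So $\hY\to Y$ is an isomorphism, and all the assertions follow.
\end{proof}

\section{Parabolic, shifted and nilpotent subalgebras}\label{ssub}

The same argument presents a family of subalgebras. Fix subsets $K^\pm\subseteq K$ and integers $d^\pm_a\ge0$ for $a\in K^\pm$. Let $Y'$ be the algebra generated by the coefficients of $H_a(u)$ $(a\in K)$, $E_a(u)$ $(a\in K^+)$ and $F_a(u)$ $(a\in K^-)$. Its relations are those of Theorem A that involve only these generators, with $r+s$ on the right of (\ref{EF}) replaced by $r+s+d_a^++d_a^-$.

\begin{Theorem}\label{sub}
There is an injective homomorphism $Y'\to Y$ such that, for $\beta,\gamma\in\Phi_a$,
$$
H^{(r)}_{\beta,\gamma}\mapsto H^{(r)}_{\beta,\gamma},\qquad E^{(r)}_\gamma\mapsto E_\gamma^{(r+d_a^+)},\qquad F^{(r)}_\beta\mapsto F_\beta^{(r+d_a^-)}.
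$$
\end{Theorem}

\begin{proof}
The relations (\ref{HH}) and the modified (\ref{EF}) clearly hold for the images. So do (\ref{HE}), (\ref{HF}), (\ref{EE}) and (\ref{FF}), because $\equiv_v$ is preserved by multiplication by $v$, and $\equiv$ by multiplication by $u$ or $v$.

For (\ref{S}), let $f\in T$ be $\Z^K$-homogeneous with image zero in $Y$. Applying $\partial_{a,k}$ multiplies $f$ by the $k$th power sum of the variables attached to the tensor factors $V_a$. So the image remains zero when $f$ is multiplied by any symmetric polynomial in these variables, in particular by a power of their product. This gives the shifted relations (\ref{S}) for $E$, and $\tau$ gives those for $F$.

The proofs of Lemmas~\ref{spanH}--\ref{tri} apply to $Y'$, with $\n^\pm$ replaced by the subalgebra generated by the $\g(\pm\eps_a)$ for $a\in K^\pm$. Here Lemma~\ref{borel} is used for the subdiagram $(I\setminus K)\cup K^\pm$. So $Y'$ is spanned by ordered monomials as in Theorem B. The elements occurring in these monomials map to elements of $Y$ whose symbols are linearly independent in $\g[t]$. By (Y1), the images of the monomials are linearly independent.
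\end{proof}

For $K^\pm=\varnothing$, this says that (\ref{HH}) is a presentation of $Y_K^0$. For $K^+=K$, $K^-=\varnothing$ and $d^+_a=0$, it presents the parabolic subalgebra $Y_K^0Y_K^+$. For $K^\pm=K$, it gives parabolic presentations of dominantly shifted Yangians; see \cite{BK2} for type $A$ and \cite{KWWY} for these algebras in general.

\begin{Remark}\label{gln}
The Yangian of $\mathfrak{gl}_n$ is included. For $\g=\mathfrak{sl}_{n+1}$ we have $R_{n,n}(u)=(u+\sigma)/(u-1)$ when $K=\{n\}$. So $Y^0_{\{n\}}\cong Y(\mathfrak{gl}_n)$, with $H_n(-u)$ as the usual generator matrix. Given a composition $(n_1,\dots,n_k)$ of $n$, take $K=\{n_1,n_1+n_2,\dots,n\}$, $K^\pm=K\setminus\{n\}$ and $d_a^\pm=0$. By Remark~\ref{levi}, the image of $Y'$ is $Y^0_{\{n\}}$. Thus Theorem~\ref{sub} gives a parabolic presentation of $Y(\mathfrak{gl}_n)$ for every composition, including $(n)$.
\end{Remark}

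We finish by presenting $Y_K^+$ on its own. Without the $H$'s, more Serre relations have to be written down. Call $(1-c_{a,j})\eps_a+\eps_j$ a {\em Serre degree} if $(a,j)$ is a Serre pair. Let $\partial$ be the derivation of $T$ with $\partial(xz^r)=xz^{r+1}$. Define linear maps $L_0,L_1:\bigoplus_{k\ge1}W^{\otimes k}\to T$ as follows. For $x\in W$, put $L_0(x)=x$ and $L_1(x)=xz$, and then recursively
$$
L_0(\zeta\otimes x)=[L_0(\zeta),x],\qquad L_1(\zeta\otimes x)=[L_1(\zeta),x]-\tfrac14\{p_\la L_0(\zeta),p^\la x\}.
$$

\begin{Theorem}
The kernel of $E:T\to Y_K^+$ is generated by the relations (\ref{EE}) together with the elements $\partial^sL_0(\zeta)$ and $\partial^sL_1(\zeta)$. Here $s\ge0$, and $\zeta$ runs over the tensors of Serre degree with $\pi(L_0(\zeta))=0$.
\end{Theorem}

\begin{proof}
For any $\zeta$, put $x=\pi(L_0(\zeta))\in\n^+$. Then $E(L_0(\zeta))=x$. By induction using Lemma~\ref{theta}(i),(iii), we also have $E(L_1(\zeta))=\Theta(x)$. As $E\circ\partial=\sum_{a\in K}\partial_{a,1}\circ E$, the listed elements lie in $\ker E$.

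Let $\mathfrak f\subset T$ be the free Lie algebra on $V$, and let $\mathfrak k$ be the kernel of $\pi:\mathfrak f\to\n^+[t]$. Let $\mathfrak k'\subseteq\mathfrak k$ be the Lie ideal generated by $Q$, the $\partial^sL_0(\zeta)$, and the components of $z$-degree $s+1$ of the $\partial^sL_1(\zeta)$. It is stable under $\partial$. We claim that $\mathfrak k'=\mathfrak k$. Granting this, Lemma~\ref{top} shows that the quotient of $T$ by the listed elements is spanned by the monomials of Theorem B(ii), and the theorem follows.

We prove that $\mathfrak k'(\mu)=\mathfrak k(\mu)$ by induction on the {\em length} $k$ of $\mu\in\Z^K$, meaning the sum of its entries. This is clear for $k\le2$, so let $k\ge3$. Apply Lemma~\ref{nil} to the ideal generated by $Q$ and the components of $\mathfrak k$ of Serre degree, all of which are $\fl[t]$-stable. It shows that these generate $\mathfrak k$. So we may assume that $\mu$ is a Serre degree.

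By induction, $\mathfrak q:=\mathfrak f/\mathfrak k'$ agrees with $\n^+[t]$ in lengths less than $k$. The space $\mathfrak q(\mu)$ is therefore spanned by the images of the linear maps
$$
\psi:\C[z_1,z_2,z_3]\to\mathfrak q(\mu),\qquad z_1^{r_1}z_2^{r_2}z_3^{r_3}\mapsto[[xt^{r_1},x't^{r_2}],x''t^{r_3}],
$$
where $x\in\n^+$ has length $k-2$ and $x',x''\in W$. The map $\psi$ kills the ideal $(z_1-z_2)$. By the Jacobi identity, it is the sum of a map killing $(z_1-z_3)$ and a map killing $(z_2-z_3)$. So it also kills the ideal generated by $(z_1-z_3)(z_2-z_3)$. Moreover, $\partial\psi(g)=\psi\big(((k-2)z_1+z_2+z_3)g\big)$. The quotient of $\C[z_1,z_2,z_3]$ by these two ideals is generated by $1$ and $z_1-z_3$ over $\C[(k-2)z_1+z_2+z_3]$. Hence the $\C[\partial]$-module $\mathfrak q(\mu)$ is generated in $z$-degrees $0$ and $1$.

In these two degrees $\mathfrak f$ is spanned by the commutators $[\cdots[x_1z^r,x_2],\dots,x_k]$ with $x_i\in W$ and $r=0,1$ respectively. So the surjection $\mathfrak q(\mu)\to\g(\mu)[t]$ is bijective in $z$-degrees $0$ and $1$, by the definition of $\mathfrak k'$. On the target, $\partial$ acts as multiplication by $kt$, so the target is a free $\C[\partial]$-module on its degree zero part. It follows that $\mathfrak q(\mu)$ is generated in $z$-degree $0$, and then that the surjection is an isomorphism.
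\end{proof}

\end{document}
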